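\documentclass[11pt]{article}
\renewcommand{\baselinestretch}{1.2}
\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{gilbert}{Gilbert's Theorem}
\newtheorem*{neumann}{Neumann's Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newenvironment{items}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}
\newcommand{\comps}{{\mathbb C}}
\newcommand{\free}{{\mathbb F}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\Hilbert}{{\mathfrak H}}
\newcommand{\Mcb}{\mathit{Mcb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bas}{\mathbf{e}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\title{Idempotent $cb$-multipliers of norm less than two \\ and the amenability of the Fourier algebra \\ in the $cb$-multiplier norm}
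\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a locally compact group, and let $M_{cb}A(G)$ be the algebra of completely bounded multipliers of its Fourier algebra $A(G)$. We show that every idempotent in $M_{cb}A(G)$ of norm less than $2$ belongs to the Fourier--Stieltjes algebra $B(G)$. More precisely, if $\| \chi_E \|_{\Mcb} \leq 2-\eps$, then $E$ is a union of $O(\eps^{-1})$ cosets of open subgroups, and $\| \chi_E \|_{B(G)} = O(\eps^{-1/2})$. The constant $2$ and both orders of growth are best possible. We use this to describe those closed ideals of $A_{\Mcb}(G)$, the closure of $A(G)$ in $M_{cb}A(G)$, that have an approximate identity of bound less than $2$. We also prove a conjecture of B.\ E.\ Forrest and V.\ Runde: $A_{\Mcb}(G)$ is amenable if and only if $G$ has an abelian subgroup of finite index.
\end{abstract}

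\section*{Introduction}

Let $A(G)$ and $B(G)$ be P.\ Eymard's Fourier and Fourier--Stieltjes algebras of a locally compact group $G$ (\cite{Eym}). The idempotents of $B(G)$ are known through the work of P.\ J.\ Cohen (\cite{Coh}) and B.\ Host (\cite{Hos}): they are the indicator functions $\chi_E$ of the sets $E$ in the \emph{coset ring} of $G$, which is generated by the cosets of open subgroups.

The functions $\phi$ on $G$ for which $f \mapsto \phi f$ is a completely bounded map on $A(G)$ form a Banach algebra $M_{cb}A(G)$, whose norm we denote by $\| \cdot \|_{\Mcb}$. It contains $B(G)$ contractively, and it equals $B(G)$ isometrically if $G$ is amenable (see \cite{Spr}). In general, it has more idempotents than $B(G)$; M.\ Leinert found examples on the free group $\free_2$ (\cite{Lei}). How small can the norm of such an additional idempotent be?

B.\ E.\ Forrest and V.\ Runde (\cite{FR2}) and, independently, A.-M.\ Stan (\cite{Sta}) proved that it cannot be one: if $0 < \| \chi_E \|_{\Mcb} < \frac{2}{\sqrt{3}}$, then $E$ is a coset. J.\ Mudge and H.\ L.\ Pham (\cite{MP}) replaced $\frac{2}{\sqrt{3}}$ by $\frac{1+\sqrt{2}}{2} \approx 1.207$, which is optimal for that conclusion. For abelian $G$, building on work of S.\ Saeki (\cite{Sae}), they also showed that two cosets suffice below $\frac{4}{3}$. For general $G$, we know of no earlier description of the idempotents beyond $\frac{1+\sqrt{2}}{2}$.

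There has been much recent progress on the related problem for Schur multipliers. C.\ Beke, M.\ K.\ Goh, H.\ Hatami, S.\ Jaffe, and D.\ Naylor (\cite{BGHJN}) showed that each idempotent Schur multiplier is a finite signed sum of contractive ones. Their theorem applies to the matrix $[\chi_E(xy^{-1})]$, but the summands need not be translation invariant, and so they do not yield cosets. An equivariant version due to Carenini (see \cite[Section 4]{BGHJN}) does yield cosets, and it improves the quantitative idempotent theorems that originate in \cite{GS}. However, it starts from a bound on the norm in $B(G)$.

Our main result answers the question above: $M_{cb}A(G)$ has no idempotents of norm less than $2$ other than those in $B(G)$, whereas $M_{cb}A(\free_2)$ has an additional one of norm exactly $2$. In fact, if $\| \chi_E \|_{\Mcb} \leq 2 - \eps$, then $E$ is a union of $O(\eps^{-1})$ open cosets and $\| \chi_E \|_{B(G)} = O(\eps^{-1/2})$. The implied constants are absolute, and neither exponent can be improved.

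We then turn to $A_{\Mcb}(G)$, the closure of $A(G)$ in $M_{cb}A(G)$. Its closed ideals with an approximate identity of bound less than $\frac{2}{\sqrt{3}}$ were determined in \cite{FR2}; we treat all bounds less than $2$. It was also shown in \cite{FR2} that $G$ is abelian if $A_{\Mcb}(G)$ is $C$-amenable with $C < \frac{2}{\sqrt{3}}$, and it was conjectured there that $A_{\Mcb}(G)$ is amenable precisely when $G$ is \emph{almost abelian}, i.e., has an abelian subgroup of finite index. Runde (\cite{Run2}) confirmed this for groups that contain $\free_2$ as a closed subgroup or are maximally almost periodic as discrete groups, and Forrest (\cite{For}) did so for almost connected groups. In the last section, we prove the conjecture for all $G$.

\section{The idempotents of $M_{cb}A(G)$ of norm less than $2$}

Most of our work concerns discrete groups, for which we use J.\ Gilbert's description of $M_{cb}A(G)$ in the following form (see \cite{Jol}):

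\begin{gilbert}
Let $G$ be a discrete group, let $\phi \!: G \to \comps$, and let $C \geq 0$. Then $\phi \in M_{cb}A(G)$ with $\| \phi \|_{\Mcb} \leq C$ if and only if there are a Hilbert space $\Hilbert$ and maps $\xi, \eta \!: G \to \Hilbert$ with
\begin{equation} \label{gil}
  \phi(xy) = \langle \xi(x), \eta(y) \rangle, \qquad \| \xi(x) \|^2 \leq C, \qquad \| \eta(y) \|^2 \leq C \qquad (x,y \in G).
\end{equation}
\end{gilbert}

If $\phi$ is real valued, we can take $\Hilbert$ to be real by passing to the real part of the inner product. The norm $\| \cdot \|_{\Mcb}$ dominates $\| \cdot \|_\infty$. It is invariant under translations and under $\phi \mapsto \check{\phi}$, where $\check{\phi}(x) := \phi(x^{-1})$, and its closed balls are closed under pointwise limits (\cite[Lemma 1.9]{dCH}). For $x_1, \ldots, x_k, y_1, \ldots, y_k \in G$, formula (\ref{gil}) writes the matrix $[\phi(x_i y_j)]$ as a product of two operators of Hilbert--Schmidt norm at most $\sqrt{kC}$. Hence its trace norm satisfies
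\begin{equation} \label{trace}
  \left\| [\phi(x_i y_j)]_{i,j=1}^k \right\|_1 \leq k \| \phi \|_{\Mcb}.
\end{equation}
If $G$ is locally compact and $G_d$ is the underlying discrete group, then $M_{cb}A(G)$ embeds isometrically into $M_{cb}A(G_d)$ (\cite[Corollary 6.3(i)]{Spr}), and $B(G)$ consists, isometrically, of the continuous functions in $B(G_d)$ (\cite{Eym}).

By a \emph{coset}, we mean a left coset of some subgroup. Right cosets are cosets in this sense, too. We need the following from \cite{Neu}:

\begin{neumann}
If a group is the union of cosets $x_1 H_1, \ldots, x_n H_n$, then one of the subgroups $H_j$ has index at most $n$.
\end{neumann}

The following is our extension of \cite[Theorem 1.1]{FR2} and \cite[Theorem 2.2]{MP} to all norms below $2$:

\begin{theorem} \label{mainthm}
There is an absolute constant $\kappa$ with the following property. Let $G$ be a locally compact group, let $\eps \in (0,1]$, and let $E \subset G$ be such that $\chi_E \in M_{cb}A(G)$ with $\| \chi_E \|_{\Mcb} \leq 2 - \eps$. Then:
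\begin{items}
\item $E$ is a union of at most $\kappa/\eps$ cosets of open subgroups of $G$;
\item $\chi_E \in B(G)$ with $\| \chi_E \|_{B(G)} \leq \kappa/\sqrt{\eps}$.
\end{items}
\end{theorem}

The proof replaces $\chi_E$ by an average of its translates that has smaller norm and is still uniformly close to an indicator function $\chi_D$. Averaging of this kind goes back to \cite{GS} and was applied to Schur multipliers in \cite{GH} and \cite{BGHJN}. The new point is Proposition \ref{stepprop}: below the norm $2$, we can arrange that $D$ differs from $E$ by only a few cosets. If this is impossible both from the left and from the right, then, up to small errors, the norm dominates both $a + \frac{1}{b}$ and $b + \frac{1}{a}$ for certain $a,b > 0$, and so it is at least $2$.

We make no attempt to optimize $\kappa$. Until the proof of Theorem \ref{mainthm}, $G$ is discrete, and throughout $\delta := \frac{1}{100}$.

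\begin{definition}
Let $\tau \in [0,3\delta]$, $\eps \in (0,1]$, and $r \geq 1$.
\begin{items}
\item A pair $(E,\phi)$, with $E \subset G$ and $\phi \in M_{cb}A(G)$ real valued, is \emph{$(\tau,\eps)$-admissible} if
\[
  \| \phi - \chi_E \|_\infty \leq \tau \qquad\text{and}\qquad \| \phi \|_{\Mcb} + 4\tau \leq 2 - \eps.
\]
\item A subset of $G$ is \emph{$r$-simple} if it is a (possibly empty) union of at most $r$ left cosets of one subgroup, or of at most $r$ right cosets of one subgroup.
\end{items}
\end{definition}

The intersection of an $r$-simple set with a coset is again $r$-simple. Also,
\begin{equation} \label{simple}
  \| \chi_T \|_{B(G)} \leq \sqrt{r} \qquad \text{if $T$ is $r$-simple}.
\end{equation}
Indeed, if $T$ is a union of at most $r$ left cosets of $K$, then $\chi_T$ is the coefficient of the representation of $G$ on $\ell^2(G/K)$ given by the vectors $\chi_{\{K\}}$ and $\chi_{T/K}$. The case of right cosets follows by inversion.

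Fix a $(\tau,\eps)$-admissible pair $(E,\phi)$, put $C := \| \phi \|_{\Mcb} < 2$, and choose $\xi$ and $\eta$ as in (\ref{gil}) with $\Hilbert$ real. For finite, non-empty $F \subset G$, let
\[
  \xi_F := \frac{1}{|F|} \sum_{x \in F} \xi(x), \qquad \nu(F) := \min \{ \| v \|^2 : v \in \conv \xi(F) \},
\]
\[
  p_F(y) := \frac{1}{|F|} \sum_{x \in F} \chi_E(xy), \qquad D_F := \left\{ y \in G : p_F(y) > \tfrac{1}{2} \right\}.
\]
Then $\nu(F) \leq \| \xi_F \|^2$, the number $\nu(F)$ does not decrease when $F$ is replaced by a subset, and
\begin{equation} \label{var}
  \| \xi_F \|^2 + \frac{1}{|F|} \sum_{x \in F} \| \xi(x) - \xi_F \|^2 = \frac{1}{|F|} \sum_{x \in F} \| \xi(x) \|^2 \leq C.
\end{equation}
We call $F$ \emph{reduced} if the sets $x^{-1}E$ with $x \in F$ are pairwise distinct. For $\theta \in (0,\delta]$, we call $F$ \emph{$\theta$-good} if it is reduced, has at least two elements, and satisfies $\| p_F - \chi_{D_F} \|_\infty \leq \theta$. In this case, $p_F$ attains a value other than $0$ and $1$, so that $|F| \geq \frac{1}{\theta} \geq 100$. Moreover, we have for all $x,y \in G$ that
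\begin{equation} \label{good1}
  \left| \langle \xi_F, \eta(y) \rangle - \chi_{D_F}(y) \right| \leq \theta + \tau
\end{equation}
and consequently
\begin{equation} \label{good2}
  \left| \langle \xi(x) - \xi_F, \eta(y) \rangle - \big( \chi_{x^{-1}E}(y) - \chi_{D_F}(y) \big) \right| \leq \theta + 2\tau.
\end{equation}

Our first lemma is a version of the convexity argument in \cite[Section 5]{BGHJN}; see also \cite{GH}. Good sets appear earlier in the theory of stable graphs (\cite{MS}).

\begin{lemma} \label{goodlem}
Let $F$ be reduced with $|F| \geq 2$, and let $\theta \in (0,\delta]$.
\begin{items}
\item If $F$ is not $\theta$-good, there is $F' \subset F$ with $|F'| > \theta |F|$ and $\nu(F') \geq \nu(F) + \frac{1}{10}$.
\item If $|F| \geq \delta^{-20}$, then $F$ has a $\delta$-good subset.
\end{items}
\end{lemma}

\begin{proof}
(i) There is $y \in G$ with $\theta < p_F(y) < 1 - \theta$. For $j = 0,1$, the set $F_j := \{ x \in F : \chi_E(xy) = j \}$ thus has more than $\theta|F|$ elements. Let $v$ and $v_j$ be the vectors of least norm in $\conv \xi(F)$ and $\conv \xi(F_j)$, respectively. Since $\langle v_1 - v_0, \eta(y) \rangle \geq 1 - 2\tau \geq 0.94$ and $\| \eta(y) \|^2 \leq 2$, there is $j$ with
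\[
  \| v_j - v \|^2 \geq \frac{1}{4} \| v_1 - v_0 \|^2 \geq \frac{0.94^2}{8} \geq \frac{1}{10}.
\]
The minimality of $v$ gives $\langle v_j - v, v \rangle \geq 0$, so that $\| v_j \|^2 \geq \| v \|^2 + \frac{1}{10}$. Take $F' := F_j$.

(ii) Otherwise, we can apply (i) twenty times in succession with $\theta = \delta$, because the set obtained after $k \leq 19$ steps has at least $\delta^{k-20} \geq 2$ elements. We arrive at a non-empty set $F'$ with $\nu(F') \geq 2 > C$, which contradicts (\ref{var}).
\end{proof}

\begin{proposition} \label{stepprop}
Let $(E,\phi)$ be $(\tau,\eps)$-admissible, and let $r := 10^{42}/\eps$. Then there are $D \subset G$ and a real valued $\psi \in M_{cb}A(G)$ such that $E \setminus D$ and $D \setminus E$ are $r$-simple and
\begin{equation} \label{step}
  \| \psi - \chi_D \|_\infty \leq \tau + \delta \qquad\text{and}\qquad \| \psi \|_{\Mcb}^2 \leq \max \left\{ \| \phi \|_{\Mcb}^2 - \tfrac{4}{5}, \, 0 \right\}.
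\end{equation}
\end{proposition}

\begin{proof}
Assume that the conclusion fails. By inversion, it then also fails for the admissible pair $(E^{-1},\check{\phi})$. For that pair, we use the factorization
\[
  \check{\phi}(xy) = \langle \eta(x^{-1}), \xi(y^{-1}) \rangle \qquad (x,y \in G).
\]
Performing this passage twice returns the original data, so our situation is symmetric.

Let $m := \lceil r \rceil$ and $K := \{ k \in G : Ek = E \}$. Let $\mathcal{Y}$ be the collection of all sets of $m$ elements of $G$ that lie in pairwise distinct left cosets of $K$. If $\mathcal{Y}$ were empty, then $E = EK$ would be $r$-simple, and the conclusion would hold with $D = \varnothing$ and $\psi = 0$. Hence $\mathcal{Y} \neq \varnothing$. As $Ey^{-1} = Ez^{-1}$ if and only if $yK = zK$, an $m$-element set $Y$ lies in $\mathcal{Y}$ if and only if $Y^{-1}$ is reduced with respect to $E^{-1}$. By symmetry, there are reduced $m$-element sets with respect to $E$ as well. The symmetry interchanges the two numbers
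\[
  a := \sup \{ \nu(F) : \text{$F$ is reduced}, \ |F| = m \}
  \quad\text{and}\quad
  b := \sup_{Y \in \mathcal{Y}} \min \{ \| w \|^2 : w \in \conv \eta(Y) \}.
\]

\emph{Step 1. If $\theta \in (0,\delta]$, $F$ is $\theta$-good, and $x \in F$, then $x^{-1}E \setminus D_F$ or $D_F \setminus x^{-1}E$ contains a member of $\mathcal{Y}$.}

Set
\[
  D := x D_F \qquad\text{and}\qquad \psi(z) := \frac{1}{|F|} \sum_{u \in F} \phi(u x^{-1} z) \quad (z \in G).
\]
By (\ref{good1}), the first inequality in (\ref{step}) holds. For $g \in G$, the right translate $F(g) := F x^{-1} g$ is again $\theta$-good, and
\[
  \psi(gy) = \langle \xi_{F(g)}, \eta(y) \rangle \qquad (g,y \in G).
\]
As $F(g)$ is reduced, we have $u^{-1}E \neq D_{F(g)}$ for all $u \in F(g)$ with at most one exception. For these $u$, (\ref{good2}) yields $C \| \xi(u) - \xi_{F(g)} \|^2 \geq (1 - \theta - 2\tau)^2 \geq 0.93^2$. Since $|F(g)| \geq 100$, we infer from (\ref{var}) that
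\[
  C \| \xi_{F(g)} \|^2 \leq C^2 - 0.99 \cdot 0.93^2 \leq C^2 - \tfrac{4}{5} \qquad (g \in G).
\]
By Gilbert's Theorem, the second inequality in (\ref{step}) holds, too. In view of our assumption, one of $E \setminus D$ and $D \setminus E$ is therefore not $r$-simple. Both are unions of left cosets of $K$, because $p_F(yk) = p_F(y)$ for $y \in G$ and $k \in K$. So one of them contains at least $m$ such cosets, and translation by $x^{-1}$ proves the claim.

\emph{Step 2. We have $b \geq \frac{1}{3}$, and if $\theta \in (0,\delta]$ and $F$ is $\theta$-good, then}
\begin{equation} \label{key}
  \| \xi_F \|^2 + \frac{(1 - \theta - 2\tau)^2}{b} \leq C.
\end{equation}

Let $x \in F$, and choose $Y \in \mathcal{Y}$ according to Step 1. By (\ref{good2}), the numbers $\langle \xi(x) - \xi_F, \eta(y) \rangle$ with $y \in Y$ all have the same sign and have modulus at least $1 - \theta - 2\tau$. Taking $w \in \conv \eta(Y)$ with $\| w \|^2 \leq b$, we obtain
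\[
  (1 - \theta - 2\tau)^2 \leq \langle \xi(x) - \xi_F, w \rangle^2 \leq b \, \| \xi(x) - \xi_F \|^2.
\]
Thus $b > 0$, and (\ref{key}) follows from (\ref{var}). Since $m \geq \delta^{-20}$, Lemma \ref{goodlem}(ii) shows that $\delta$-good sets do exist, and so (\ref{key}) gives $b \geq 0.93^2/2 \geq \frac{1}{3}$.

\emph{Step 3. With $\theta := \delta\eps$ and $s := 1 - \theta - 2\tau$, we have $a + s^2/b \leq C$.}

Let $F$ be reduced with $|F| = m$. If $F$ is $\theta$-good, then $\nu(F) + s^2/b \leq C$ by (\ref{key}). If it is not, Lemma \ref{goodlem}(i) provides $F' \subset F$ with $\nu(F') \geq \nu(F) + \frac{1}{10}$ and $|F'| > \theta m \geq 10^{40} = \delta^{-20}$. By Lemma \ref{goodlem}(ii), $F'$ has a $\delta$-good subset $F''$, and $\| \xi_{F''} \|^2 \geq \nu(F') \geq \nu(F) + \frac{1}{10}$. Since $s^2 \leq (1 - \delta - 2\tau)^2 + 2\delta$ and $2\delta/b \leq 6\delta \leq \frac{1}{10}$, we get from (\ref{key}) that
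\[
  \nu(F) + \frac{s^2}{b} \leq \| \xi_{F''} \|^2 + \frac{(1 - \delta - 2\tau)^2}{b} \leq C
\]
in this case as well. Taking the supremum over $F$ proves the claim.

By symmetry, we also have $a \geq \frac{1}{3}$ and $b + s^2/a \leq C$. Adding the two estimates yields
\[
  2C \geq \left( a + \frac{s^2}{a} \right) + \left( b + \frac{s^2}{b} \right) \geq 4s.
\]
Hence $C + 4\tau \geq 2 - 2\delta\eps > 2 - \eps$, contrary to admissibility.
\end{proof}

Iterating Proposition \ref{stepprop} expresses $\chi_E$ as a signed sum of indicator functions of cosets. To obtain a union, we have to know what remains of a coset when an $r$-simple set is removed from it.

\begin{lemma} \label{cosetlem}
Let $(E,\phi)$ be $(\tau,\eps)$-admissible, let $r \geq 1$, and let $S$ be a coset such that $S \setminus E$ is $r$-simple. Then $S \cap E$ is a union of at most $4r/\eps$ cosets. If $\tau = 0$, it is a union of at most $\max\{ 13r, 2/\eps \}$ cosets.
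\end{lemma}

\begin{proof}
We may suppose that $T := S \setminus E$ is not empty. After an inversion, if necessary, and a left translation, $S$ is a subgroup, and $T = t_1 K \cup \cdots \cup t_l K$ for a subgroup $K$ of $S$ and some $l \leq r$. Put $t := t_1$.

Suppose that $g_1, \ldots, g_k \in S$ satisfy $g_i^{-1} g_j t \notin T$ whenever $i \neq j$. The matrix $M := [\phi(g_i^{-1} g_j t)]$ then has diagonal entries of modulus at most $\tau$, and its other entries are at least $1 - \tau$. Let $J_k$ be the $k \times k$ matrix of ones and $I_k$ the identity matrix. Since $\frac{2}{k}J_k - I_k$ is orthogonal, (\ref{trace}) gives
\[
  \| \phi \|_{\Mcb} \geq \frac{1}{k} \tr \left( M \left( \tfrac{2}{k} J_k - I_k \right) \right) \geq 2 \left( 1 - \frac{1}{k} \right) (1 - \tau) - \tau \geq 2 - \frac{2}{k} - 3\tau.
\]
It follows that $k \leq 2/\eps$. Choose $g_1, \ldots, g_k$ with $k$ maximal. Then, for each $g \in S$, there is $i$ such that $g_i^{-1} g t \in T$ or $g^{-1} g_i t \in T$. This means that $S$ is covered by the $2kl$ sets $g_i t_j K t^{-1}$ and $g_i t K t_j^{-1}$, each of which is a coset of a conjugate of $K$ in $S$. By Neumann's Lemma, $[S:K] \leq 2kl \leq 4r/\eps$. As $S \cap E$ is a union of left cosets of $K$, the first assertion follows.

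Now let $\tau = 0$. We may suppose that $[S:K] > 13r$. Let $Q$ be the quotient of $S$ by the intersection of all conjugates of $K$ in $S$. Then $Q$ is a finite group, the images $E'$ of $S \cap E$ and $T'$ of $T$ partition $Q$, and $\rho := |T'|/|Q| < \frac{1}{13}$. Restricting (\ref{gil}) to representatives of the elements of $Q$, we see that $\| \chi_{E'} \|_{B(Q)} = \| \chi_{E'} \|_{\Mcb} \leq 2 - \eps$. Recall that
\[
  \| f \|_{B(Q)} = \frac{1}{|Q|} \sum_{\pi \in \hat{Q}} (\dim \pi) \, \Big\| \sum_{x \in Q} f(x) \pi(x) \Big\|_1 .
\]
Because $\chi_{E'} + \chi_{T'} = 1$, each non-trivial $\pi$ contributes the same amount to the norms of $\chi_{E'}$ and $\chi_{T'}$. The trivial representation contributes $1 - \rho$ and $\rho$, respectively. Therefore,
\[
  1 \leq \| \chi_{T'} \|_{B(Q)} = \| \chi_{E'} \|_{B(Q)} - 1 + 2\rho \leq 1 + 2\rho - \eps < \frac{15}{13} < \frac{2}{\sqrt{3}}.
\]
By the result of Forrest and Runde quoted in the introduction (\cite[Corollary 1.2]{FR2}), $T'$ is a coset of a subgroup of $Q$. The index of this subgroup is $1/\rho$, which is at most $2/\eps$ by the last display. Its remaining cosets make up $E'$, and their preimages make up $S \cap E$.
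\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose first that $G$ is discrete. The pair $(E_0,\phi_0) := (E,\chi_E)$ is $(0,\eps)$-admissible. We apply Proposition \ref{stepprop} four times to obtain pairs $(E_j,\phi_j)$ with
\[
  \| \phi_j - \chi_{E_j} \|_\infty \leq j\delta \qquad\text{and}\qquad \| \phi_j \|_{\Mcb}^2 \leq 4 - \tfrac{4}{5} j \qquad (j = 1, \ldots, 4).
\]
This is possible because $\sqrt{3.2} + 12\delta < 2 - \frac{1}{20}$, so that $(E_j,\phi_j)$ is $(j\delta,\frac{1}{20})$-admissible for $j = 1,2,3$. For $j = 0, \ldots, 3$, the sets $E_j \setminus E_{j+1}$ and $E_{j+1} \setminus E_j$ are $r_j$-simple, where
\[
  r_0 := 10^{42}/\eps \qquad\text{and}\qquad r_1 := r_2 := r_3 := 20 \cdot 10^{42}.
\]
Finally, $\| \chi_{E_4} \|_\infty \leq \sqrt{0.8} + 4\delta < 1$, so that $E_4 = \varnothing$. By (\ref{simple}), the function $\chi_E = \sum_{j=0}^3 (\chi_{E_j} - \chi_{E_{j+1}})$ lies in $B(G)$ and has norm at most $2 \sum_{j=0}^3 \sqrt{r_j}$. This proves (ii).

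Suppose that $E_{j+1}$ is a union of $N_{j+1}$ cosets $S$. Then $E_j$ is the union of $E_j \setminus E_{j+1}$ and the sets $S \cap E_j$, and each $S \setminus E_j = S \cap (E_{j+1} \setminus E_j)$ is $r_j$-simple. Starting from $N_4 = 0$, Lemma \ref{cosetlem} thus shows that $E_j$ is a union of $N_j$ cosets, where
\[
  N_j \leq r_j (1 + 80 N_{j+1}) \quad (j = 3,2,1) \qquad\text{and}\qquad N_0 \leq r_0 (1 + 13 N_1).
\]
Since $N_1$ is bounded by an absolute constant, (i) follows.

For general $G$, we apply the foregoing to $G_d$. As $\chi_E$ is continuous, (ii) is immediate, and $E$ is open and closed. We may therefore replace the cosets that make up $E$ by their closures. A closed coset is either open or nowhere dense. Let $E'$ be the union of the open ones among our cosets. Then $E \setminus E'$ is open and is covered by finitely many nowhere dense sets. Hence $E = E'$.
\end{proof}

We now show that nothing in Theorem \ref{mainthm} can be improved, apart from the value of $\kappa$. The examples are Leinert's (\cite{Lei}). The estimate of their $cb$-multiplier norms can also be derived from the formula for radial Schur multipliers on trees in \cite{HSS}, whose method we follow.

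\begin{proposition} \label{sharpprop}
Let $X = \{ g_1, g_2, \ldots \}$ be an infinite set that freely generates a subgroup of $\free_2$, and let $X_n := \{ g_1, \ldots, g_n \}$ for $n \geq 3$. Then:
\begin{items}
\item $\| \chi_{X_n} \|_{\Mcb} \leq 2 - \frac{1}{n}$, but $X_n$ is not a union of fewer than $n$ cosets, and $\| \chi_{X_n} \|_{B(\free_2)} \geq \frac{1}{2}\sqrt{n}$;
\item $\chi_X \in M_{cb}A(\free_2) \setminus B(\free_2)$ with $\| \chi_X \|_{\Mcb} = 2$.
\end{items}
\end{proposition}

\begin{proof}
(i) Let $V$ be the disjoint union of two copies of $\free_2$, and join $x$ in the first copy to $y$ in the second if $xy \in X_n$. A cycle would yield a relation $g_{i_1} g_{i_2}^{-1} \cdots g_{i_{2k-1}} g_{i_{2k}}^{-1} = e$ in which consecutive indices are distinct. So each component of this graph is an $n$-regular tree. Fix an end of each component. Then every vertex $v$ has one parent $v'$ and $q := n-1$ children, and each component splits into generations.

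Let $(\bas_v)_{v \in V}$ be the canonical basis of $\ell^2(V)$, and define an isometry $U$ by $U \bas_v := q^{-1/2} \sum_{w' = v} \bas_w$. The adjacency operator is $A = \sqrt{q}(U + U^\ast)$. As $\| U^{\ast k} \bas_v \|^2 = q^{-k} \to 0$, the Wold decomposition gives $\ell^2(V) = \bigoplus_{k \geq 0} U^k (\ker U^\ast)$. Let $P$ be the projection onto the sum of the terms with odd $k$, i.e.,
\[
  P = \sum_{k \text{ odd}} \left( U^k U^{\ast k} - U^{k+1} U^{\ast (k+1)} \right).
\]
Then $PU = U(1-P)$ and $PU^\ast = U^\ast(1-P)$, so that $A = PA + AP$. Hence
\[
  \chi_{X_n}(xy) = \langle A \bas_x, \bas_y \rangle = \langle PA \bas_x, P \bas_y \rangle + \langle P \bas_x, PA \bas_y \rangle.
\]
We have $\| P \bas_v \|^2 = \sum_{k \text{ odd}} (q^{-k} - q^{-k-1}) = \frac{1}{n}$. Since $P$ preserves generations, the two terms of $PA \bas_v = P \bas_{v'} + \sqrt{q} \, U(1-P) \bas_v$ are orthogonal, and so $\| PA \bas_v \|^2 = \frac{1 + q^2}{n}$. By Gilbert's Theorem,
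\[
  \| \chi_{X_n} \|_{\Mcb} \leq \frac{2\sqrt{1+q^2}}{n} \leq \frac{2q+1}{n} = 2 - \frac{1}{n}.
\]

Finite cosets in $\free_2$ are singletons, which proves the second claim. For the third, let $\lambda$ be the left regular representation. Up to a permutation of its columns, the matrix of $\sum_{j=1}^n \lambda(g_j)$ is a corner of $A$, and so it has norm at most $2\sqrt{q}$. The pairing of this operator with $\chi_{X_n} \in A(\free_2)$ equals $n$. Thus $\| \chi_{X_n} \|_{B(\free_2)} \geq \frac{n}{2\sqrt{q}} \geq \frac{1}{2}\sqrt{n}$.

(ii) Passing to the pointwise limit in (i), we get $\| \chi_X \|_{\Mcb} \leq 2$. Each $\chi_{X_n}$ is the product of $\chi_X$ and the indicator function of a subgroup. If $\chi_X$ were in $B(\free_2)$, the sequence $(\chi_{X_n})_n$ would thus be bounded there, contrary to (i). By Theorem \ref{mainthm}, the norm of $\chi_X$ cannot be less than $2$.
\end{proof}

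\section{Ideals of $A_{\Mcb}(G)$ with approximate identities bounded by $C < 2$}

For a closed ideal $I$ of $A_{\Mcb}(G)$, let $h(I)$ be its \emph{hull}, the set of common zeros of its elements. For closed $Z \subset G$, let $I(Z)$ be the ideal of all functions in $A_{\Mcb}(G)$ that vanish on $Z$. By \cite[Theorem 2.2]{FR2}, a non-zero closed ideal with an approximate identity of bound less than $\frac{2}{\sqrt{3}}$ has the form $I(G \setminus E)$ for an open coset $E$. Theorem \ref{mainthm} allows us to go up to $2$:

\begin{theorem} \label{baithm}
Let $G$ be a locally compact group, let $C \in [1,2)$, and let $I$ be a closed ideal of $A_{\Mcb}(G)$. Consider the following statements:
\begin{items}
\item $I$ has an approximate identity bounded by $C$;
\item $I = I(G \setminus E)$, where $E$ is a union of at most $\frac{\kappa}{2-C}$ cosets of open subgroups of $G$ and $\| \chi_E \|_{\Mcb} \leq C$.
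\end{items}
Then \emph{(i)} implies \emph{(ii)}. If $A_{\Mcb}(G)$ has an approximate identity bounded by $1$, the two are equivalent.
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii): The set $E := G \setminus h(I)$ is open, and the approximate identity tends to $\chi_E$ pointwise. So $\chi_E$ has norm at most $C$ in $M_{cb}A(G_d)$. By Theorem \ref{mainthm}, $\chi_E \in B(G_d)$, and $E$ is a finite union of cosets.

We claim that $E$ is closed. Otherwise, there are a coset $S \subset E$ and a point $z \in \overline{S} \setminus E$. Then $H := z^{-1}\overline{S}$ is a subgroup, and $W := H \cap z^{-1}E$ is a dense, open subset of $H$ with $e \notin W$. Finite intersections of dense, open subsets of $H$ are non-empty, so we can successively choose $h_1, h_2, \ldots \in H$ with $h_j \in h_i (W \cap W^{-1})$ for $i < j$. Then
\[
  [\chi_E(z h_i^{-1} h_j)]_{i,j=1}^k = J_k - I_k,
\]
and this matrix has trace norm $2k-2$. For large $k$, this contradicts (\ref{trace}).

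Thus $\chi_E$ is continuous. It therefore lies in $B(G)$, and its norm in $M_{cb}A(G)$ is at most $C$. By Theorem \ref{mainthm}, now applied to $G$, the set $E$ has the required form.

Clearly, $I \subset I(G \setminus E) = \chi_E A_{\Mcb}(G)$. The ideal $I \cap A(G)$ of $A(G)$ contains $A(G)I$ and hence has hull $G \setminus E$. As $A(G)$ is regular, this ideal contains $\chi_E f$ for each compactly supported $f \in A(G)$. Such $f$ are dense in $A_{\Mcb}(G)$, and so $I = \chi_E A_{\Mcb}(G)$.

(ii) $\Longrightarrow$ (i): If $(e_\alpha)_\alpha$ is an approximate identity for $A_{\Mcb}(G)$ bounded by $1$, then $(\chi_E e_\alpha)_\alpha$ is one for $I$ bounded by $C$.
\end{proof}

The additional hypothesis holds for amenable groups and for $\free_2$ (\cite{dCH}). Once more, the bound $2$ is sharp:

\begin{example}
Let $X$ and $X_n$ be as in Proposition \ref{sharpprop}, and let $I := \chi_X A_{\Mcb}(\free_2)$. The finitely supported functions in $I$ are dense in $I$, so $(\chi_{X_n})_n$ is an approximate identity for $I$ bounded by $2$. Yet $h(I) = \free_2 \setminus X$ does not even belong to the coset ring of $\free_2$.
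\end{example}

\section{Amenability of $A_{\Mcb}(G)$}

A Banach algebra $\A$ is \emph{$C$-amenable} if its projective tensor square contains a net $(\boldsymbol{d}_\alpha)_\alpha$, bounded by $C$, such that $a \cdot \boldsymbol{d}_\alpha - \boldsymbol{d}_\alpha \cdot a \to 0$ and $a \Delta \boldsymbol{d}_\alpha \to a$ for all $a \in \A$; here $\Delta$ is the multiplication map. It is \emph{amenable} if it is $C$-amenable for some $C$.

The link with idempotents is the \emph{anti-diagonal} $\Gamma := \{ (x,x^{-1}) : x \in G \}$. If $A_{\Mcb}(G)$ is amenable, then $\chi_\Gamma \in M_{cb}A(G_d \times G_d)$ (\cite[Proposition 3.3]{FR2}). On the other hand, $\chi_\Gamma \in B(G_d \times G_d)$ only if $G$ is almost abelian (\cite[Proposition 3.2]{Run1}). Theorem \ref{mainthm} closes the gap between these two statements if $\| \chi_\Gamma \|_{\Mcb} < 2$. For this particular idempotent, we can dispense with the norm restriction altogether.

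Let $\mathrm{FC}(G)$ be the normal subgroup of those elements of $G$ whose centralizer has finite index. We shall find large submatrices without four-cycles in the matrix of $\chi_\Gamma$, unless $\mathrm{FC}(G)$ has small index. That the Schur multiplier norm of such a matrix grows like the square root of its average degree is known (see \cite{BHT}); we include the short computation.

\begin{proposition} \label{fcprop}
Let $G$ be a discrete group such that $\chi_\Gamma \in M_{cb}A(G \times G)$. Then
\[
  [G : \mathrm{FC}(G)] \leq 2 \| \chi_\Gamma \|_{\Mcb}^2.
\]
\end{proposition}

\begin{proof}
Put $C := \| \chi_\Gamma \|_{\Mcb} \geq 1$. Let $q \geq 2$, and suppose that $s_1, \ldots, s_q \in G$ lie in distinct cosets of $\mathrm{FC}(G)$. We have to show that $q \leq 2C^2$. Let $n := q^2$ and $[q] := \{ 1, \ldots, q \}$.

We first choose $u_1, \ldots, u_n \in G$ such that, for $k = 1, \ldots, n$, the map
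\[
  \pi_k \!: [q]^k \to G, \quad w \mapsto u_1 s_{w_1} u_2 s_{w_2} \cdots u_k s_{w_k}
\]
is injective. Let $u_1 := e$, and suppose that $\pi_{k-1}$ is injective. Then $\pi_k$ can fail to be injective only if $p u_k s_i = p' u_k s_j$ for some $i \neq j$ and some $p, p'$ in the range of $\pi_{k-1}$, i.e., if
\[
  u_k (s_i s_j^{-1}) u_k^{-1} = p^{-1} p'.
\]
The solutions $u_k$ of such an equation, if there are any, form a coset of the centralizer of $s_i s_j^{-1}$, and this centralizer has infinite index. There are only finitely many equations, so by Neumann's Lemma some $u_k \in G$ solves none of them.

By a \emph{line}, we mean a word $\ell = (w_1, \ldots, w_{k-1}, \ast, w_{k+1}, \ldots, w_n)$ with letters in $[q]$ and a single gap. For $i \in [q]$, let $\ell(i) \in [q]^n$ be the word obtained by filling the gap with $i$. Setting
\[
  a_\ell := u_1 s_{w_1} \cdots u_{k-1} s_{w_{k-1}} u_k \qquad\text{and}\qquad b_\ell := u_{k+1} s_{w_{k+1}} \cdots u_n s_{w_n},
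\]
we have $a_\ell s_i b_\ell = \pi_n(\ell(i))$. Let $M$ be the matrix whose rows are indexed by the lines, whose columns are indexed by $[q] \times [q]^n$, and whose entries are
\[
  M_{\ell,(i,w)} := \chi_\Gamma \big( (a_\ell, b_\ell)(s_i, \pi_n(w)^{-1}) \big).
\]
This entry equals $1$ if and only if $a_\ell s_i b_\ell = \pi_n(w)$, that is, if and only if $w = \ell(i)$. There are $N := nq^{n-1} = q^{n+1}$ rows and equally many columns. By (\ref{trace}), $\| M \|_1 \leq CN$.

Each row of $M$ contains exactly $q$ ones. Since a line is determined by any two of the words $\ell(i)$, two distinct rows have a one in at most one common column. The column $(i,w)$ contains $d(i,w) := |\{ k : w_k = i \}|$ ones. For the Schatten norms of $M$, we thus get $\| M \|_2^2 = Nq$ and
\[
  \| M \|_4^4 = \| M M^\ast \|_2^2 = Nq^2 + \sum_{i,w} d(i,w)(d(i,w) - 1) = Nq^2 + n(n-1)q^{n-1} \leq 2Nq^2.
\]
H\"older's inequality, applied to the singular values of $M$, now yields
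\[
  (Nq)^3 = \| M \|_2^6 \leq \| M \|_1^2 \, \| M \|_4^4 \leq 2 C^2 N^3 q^2.
\]
Hence $q \leq 2C^2$.
\end{proof}

We can now confirm the conjecture made in the remarks following \cite[Theorem 3.4]{FR2}:

\begin{theorem} \label{amthm}
For a locally compact group $G$, these statements are equivalent:
\begin{items}
\item $G$ is almost abelian;
\item $A(G)$ is amenable;
\item $A_{\Mcb}(G)$ is amenable;
\item $\chi_\Gamma \in M_{cb}A(G_d \times G_d)$.
\end{items}
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) is \cite[Theorem 2.3]{FR1}. Since the inclusion of $A(G)$ into $A_{\Mcb}(G)$ is continuous with dense range, (ii) implies (iii). As recalled above, (iii) implies (iv).

(iv) $\Longrightarrow$ (i): In a finitely generated subgroup of $\mathrm{FC}(G)$, the center is the intersection of the centralizers of the generators and so has finite index. Such a subgroup is amenable, and hence $\mathrm{FC}(G)$ is amenable as a discrete group. By Proposition \ref{fcprop}, it has finite index in $G$. Consequently, $G_d \times G_d$ is amenable, and
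\[
  \chi_\Gamma \in M_{cb}A(G_d \times G_d) = B(G_d \times G_d).
\]
By \cite[Proposition 3.2]{Run1}, $G$ is almost abelian.
\end{proof}

Y.\ Choi proved that $A(G)$ can be $C$-amenable with $C < \frac{3}{2}$ only if $G$ is abelian, and the constant $\frac{3}{2}$ is attained by a finite non-abelian group (see \cite{Cho}). This identifies the optimal replacement for $\frac{2}{\sqrt{3}}$ in \cite[Theorem 3.4]{FR2}:

\begin{corollary}
Let $G$ be a locally compact group, and let $C \geq 1$. Then $A_{\Mcb}(G)$ is $C$-amenable if and only if $A(G)$ is. In particular, if $A_{\Mcb}(G)$ is $C$-amenable with $C < \frac{3}{2}$, then $G$ is abelian, and $\frac{3}{2}$ is best possible.
\end{corollary}

\begin{proof}
If either algebra is amenable, then $G$ is almost abelian by Theorem \ref{amthm}. It is thus amenable, so that $A_{\Mcb}(G) = A(G)$ isometrically.
\end{proof}

\begin{remark}
The proofs of both Theorem \ref{mainthm} and Theorem \ref{amthm} depend on Gilbert's Theorem. They leave open the question, also raised in \cite{FR2}, for which $G$ the closure of $A(G)$ in the algebra of \emph{all} its multipliers is amenable.
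\end{remark}

\renewcommand{\baselinestretch}{1.0}
\begin{thebibliography}{BGHJN}
\small

\bibitem[BHT]{BHT} \textsc{I.\ Balla}, \textsc{L.\ Hambardzumyan}, and \textsc{I.\ Tomon}, Factorization norms and an inverse theorem for MaxCut. Preprint version (2025).

\bibitem[BGHJN]{BGHJN} \textsc{C.\ Beke}, \textsc{M.\ K.\ Goh}, \textsc{H.\ Hatami}, \textsc{S.\ Jaffe}, and \textsc{D.\ Naylor}, A characterization of idempotent Schur multipliers. arXiv:2607.14316.

\bibitem[Cho]{Cho} \textsc{Y.\ Choi}, An explicit minorant for the amenability constant of the Fourier algebra. \textit{Int.\ Math.\ Res.\ Not.}\ (2023).

\bibitem[Coh]{Coh} \textsc{P.\ J.\ Cohen}, On a conjecture of Littlewood and idempotent measures. \textit{Amer.\ J.\ Math.}\ \textbf{82} (1960), 191--212.

\bibitem[dCH]{dCH} \textsc{J.\ de Canni\`ere} and \textsc{U.\ Haagerup}, Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups. \textit{Amer.\ J.\ Math.}\ \textbf{107} (1985), 455--500.

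\bibitem[Eym]{Eym} \textsc{P.\ Eymard}, L'alg\`ebre de Fourier d'un groupe localement compact. \textit{Bull.\ Soc.\ Math.\ France} \textbf{92} (1964), 181--236.

\bibitem[For]{For} \textsc{B.\ E.\ Forrest}, Amenability, weak amenability and bounded approximate identities in multipliers of the Fourier algebra. \textit{Studia Math.}\ \textbf{273} (2023), 139--159.

\bibitem[FR1]{FR1} \textsc{B.\ E.\ Forrest} and \textsc{V.\ Runde}, Amenability and weak amenability of the Fourier algebra. \textit{Math.\ Z.}\ \textbf{250} (2005), 731--744.

\bibitem[FR2]{FR2} \textsc{B.\ E.\ Forrest} and \textsc{V.\ Runde}, Norm one idempotent $cb$-multipliers with applications to the Fourier algebra in the $cb$-multiplier norm. \textit{Canad.\ Math.\ Bull.}\ \textbf{54} (2011), 654--662; arXiv:0806.4643.

\bibitem[GH]{GH} \textsc{M.\ K.\ Goh} and \textsc{H.\ Hatami}, Block complexity and idempotent Schur multipliers. arXiv:2506.21752.

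\bibitem[GS]{GS} \textsc{B.\ Green} and \textsc{T.\ Sanders}, A quantitative version of the idempotent theorem in harmonic analysis. \textit{Ann.\ of Math.}\ \textbf{168} (2008), 1025--1054.

\bibitem[HSS]{HSS} \textsc{U.\ Haagerup}, \textsc{T.\ Steenstrup}, and \textsc{R.\ Szwarc}, Schur multipliers and spherical functions on homogeneous trees. \textit{Internat.\ J.\ Math.}\ \textbf{21} (2010), 1337--1382.

\bibitem[Hos]{Hos} \textsc{B.\ Host}, Le th\'eor\`eme des idempotents dans $B(G)$. \textit{Bull.\ Soc.\ Math.\ France} \textbf{114} (1986), 215--223.

\bibitem[Jol]{Jol} \textsc{P.\ Jolissaint}, A characterization of completely bounded multipliers of Fourier algebras. \textit{Colloq.\ Math.}\ \textbf{63} (1992), 311--313.

\bibitem[Lei]{Lei} \textsc{M.\ Leinert}, Absch\"atzung von Normen gewisser Matrizen und eine Anwendung. \textit{Math.\ Ann.}\ \textbf{240} (1979), 13--19.

\bibitem[MS]{MS} \textsc{M.\ Malliaris} and \textsc{S.\ Shelah}, Regularity lemmas for stable graphs. \textit{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{366} (2014), 1551--1585.

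\bibitem[MP]{MP} \textsc{J.\ Mudge} and \textsc{H.\ L.\ Pham}, Idempotents with small norms. \textit{J.\ Funct.\ Anal.}\ \textbf{270} (2016); arXiv:1510.03535.

\bibitem[Neu]{Neu} \textsc{B.\ H.\ Neumann}, Groups covered by finitely many cosets. \textit{Publ.\ Math.\ Debrecen} \textbf{3} (1954), 227--242.

\bibitem[Run1]{Run1} \textsc{V.\ Runde}, The amenability constant of the Fourier algebra. \textit{Proc.\ Amer.\ Math.\ Soc.}\ \textbf{134} (2006), 1473--1481.

\bibitem[Run2]{Run2} \textsc{V.\ Runde}, (Non-)amenability of the Fourier algebra in the $cb$-multiplier norm. arXiv:1904.03252.

\bibitem[Sae]{Sae} \textsc{S.\ Saeki}, On norms of idempotent measures, I and II. \textit{Proc.\ Amer.\ Math.\ Soc.}\ \textbf{19} (1968), 600--602 and 367--371.

\bibitem[Spr]{Spr} \textsc{N.\ Spronk}, Measurable Schur multipliers and completely bounded multipliers of the Fourier algebras. \textit{Proc.\ London Math.\ Soc.}\ \textbf{89} (2004), 161--192.

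\bibitem[Sta]{Sta} \textsc{A.-M.\ P.\ Stan}, On idempotents of completely bounded multipliers of the Fourier algebra $A(G)$. \textit{Indiana Univ.\ Math.\ J.}\ \textbf{58} (2009), 523--535.

\end{thebibliography}
\end{document}
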